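\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{An elementary proof of the sharp Leibniz rule\\
for $\BV$ functions in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 46E36.
\hfill \break {\it Keywords\,}: bounded variation, Leibniz rule,
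Poincar\'e inequality, Baire category theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lahti's sharp Leibniz rule for the total variation
in complete doubling metric measure spaces with a Poincar\'e inequality.
As in the original result, the two factors need only be locally integrable.
We cut them into thin layers and apply the crude product estimate to each pair
of layers. A Baire category argument locates the variation of each such product,
and summation then gives the sharp rule. The proof uses no capacities,
no fine topology, and no theory of sets of finite perimeter.
\end{abstract}

\section{Introduction}

For two bounded functions of bounded variation ($\BV$ functions) on $\R^n$,
Vol'pert's calculus \cite{Vol} gives
$D(uv)=\overline u\,Dv+\overline v\,Du$, where the bars denote precise
representatives. Brena and Gigli \cite{BG} have obtained a rule of this type in
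$\mathrm{RCD}(K,N)$ spaces. When $X$ is only assumed to be a complete metric
space with a doubling measure and a $(1,1)$-Poincar\'e inequality, one looks
instead for an inequality between variation measures, with the upper approximate
limits $u^\vee,v^\vee$ as weights; the notation is explained in
Section \ref{sec:prelim}. Kinnunen, Korte, Shanmugalingam, and Tuominen
\cite[Proposition 4.2]{KKST3} proved such an inequality for bounded nonnegative
$\BV$ functions, up to a multiplicative constant. Lahti removed the constant,
together with all assumptions on the functions other than local integrability.

\begin{theorem}[{\cite[Theorem 1.3]{L}}]\label{thm:main}
For every open set $\Om\subset X$ and all $u,v\in L^1_{\loc}(\Om)$,
\begin{equation}\label{eq:main}
\Vert D(uv)\Vert(\Om)\le \int_{\Om}|u|^{\vee}\,d\Vert Dv\Vert
+\int_{\Om}|v|^{\vee}\,d\Vert Du\Vert.
\end{equation}
In particular, $uv\in L^1_{\loc}(\Om)$ whenever both integrals are finite.
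\end{theorem}

The measures $\Vert Du\Vert$ and $\Vert Dv\Vert$ are allowed to be locally
infinite, and the inequality is sharp by \cite[Example 4.13]{L}.

The only earlier proof that we know of is the one in \cite{L}, and it draws on
much of the fine theory of $\BV$ functions. There one factor is approximated by
locally Lipschitz functions. Passing to the limit requires a pointwise convergence
theorem for strictly convergent sequences \cite{L-SP}, the quasi semicontinuity
of $|v|^\vee$, which goes back to \cite{LaSh}, and a weak* convergence theorem
built on lower semicontinuity in quasiopen sets \cite{L-LSC}. Infinite variation
is then handled by means of Ambrosio's structure theorem \cite{A} and the metric
version of Federer's characterization of sets of finite perimeter \cite{L-Fed}.
Eriksson-Bique \cite{EB} has since found another proof of this last ingredient.

In this paper we prove Theorem \ref{thm:main} without any of these results.
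We start from the crude estimate
\[
\Vert D(uv)\Vert\le h\Vert Du\Vert+h\Vert Dv\Vert\qquad\text{if }|u|,|v|\le h,
\]
which is immediate from the definition of the total variation. We apply it to
layers $u_i$ and $v_j$ of height $h$, lying above the levels $|u|=ih$ and
$|v|=jh$. The whole variation of $u_iv_j$ is found in the set where
$|u|^\vee\ge ih$ and $|v|^\vee\ge jh$. A point $x$ is therefore counted for at
most $|u|^\vee(x)/h$ indices $i$ and at most $|v|^\vee(x)/h$ indices $j$, and
this count produces exactly the weights in \eqref{eq:main}.

The one step that needs an argument is locating the variation, which we do in
Proposition \ref{prop:conc}. The statement of that proposition is not new in
substance: it is a form of the zero extension theorem \cite[Theorem 4.5]{L}, whose
predecessors are in \cite{SZ,KKST,LaSh2}. What is new, as far as we know, is its
direct proof from Baire's theorem, and the observation that it implies the whole
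Leibniz rule. The devices in that proof are classical. Enlarging a maximal
good open set by a category argument is familiar from the theory of the Denjoy
integral \cite{Saks}, and sorting points by the scale below which a density
stays small is also a step in the Euclidean proof of Federer's characterization
\cite[Section 5.11]{EG}. Our estimate near the boundary is a single-scale Hardy
inequality, followed by the usual cutoff; compare \cite{Haj,KKM}.

\section{Preliminaries}\label{sec:prelim}

Here we fix the setting, which is that of \cite{L}, and list the standard facts
that will be used.

Let $(X,d)$ be a complete metric space, with open balls $B(x,r)$. Let $\mu$ be
a Borel regular outer measure on $X$ that is doubling: for some $C_d\ge1$ and
all balls, $0<\mu(B(x,2r))\le C_d\mu(B(x,r))<\infty$. Then $X$ is separable, its
closed bounded subsets are compact, and Lebesgue's differentiation theorem holds;
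see \cite{BB,Hei}. The letter $\Om$ stands for an open subset of $X$, and
$A\Subset\Om$ says that $A$ has compact closure contained in $\Om$. We write
$\N=\{1,2,\ldots\}$, and ``a.e.'' refers to $\mu$.

A set $E$ has \emph{density zero} at $x$ if $\mu(E\cap B(x,r))/\mu(B(x,r))\to0$
as $r\to0$. The upper approximate limit of a measurable function $u$ on $\Om$ is
the Borel function
\[
u^\vee(x):=\inf\{t\in\R:\ \{u>t\}\text{ has density zero at }x\},\qquad x\in\Om.
\]

A Borel function $g\ge0$ is an upper gradient of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from
$x$ to $y$. The $(1,1)$-Poincar\'e inequality asks for constants $C_P>0$ and
$\lambda\ge1$ such that
\[
\frac{1}{\mu(B)}\int_{B}|f-f_B|\,d\mu
\le \frac{C_P\,r}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls $B=B(x,r)$, all $f\in L^1_{\loc}(X)$, and all upper gradients $g$
of $f$. Here $f_B$ is the mean of $f$ over $B$.

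For a locally Lipschitz function $f$ on an open set, $g_f$ denotes its minimal
$1$-weak upper gradient. It may replace $g$ in the Poincar\'e inequality, and it
has the following basic properties; see \cite[Chapters 2 and 4]{BB}. It is
unaffected by restricting $f$ to an open subset, it vanishes a.e.\ on each level
set $\{f=c\}$, and it is at most $L$ if $f$ is $L$-Lipschitz. Moreover, for
$1$-Lipschitz $\varphi\colon\R\to\R$ we have a.e.
\begin{equation}\label{eq:calculus}
g_{f_1+f_2}\le g_{f_1}+g_{f_2},\qquad
g_{f_1f_2}\le |f_1|g_{f_2}+|f_2|g_{f_1},\qquad
g_{\varphi\circ f}\le g_f.
\end{equation}

Let $u\in L^1_{\loc}(\Om)$. Its total variation in an open set $W\subset\Om$ is
\[
\Vert Du\Vert(W):=\inf\left\{\liminf_{k\to\infty}\int_W g_{f_k}\,d\mu:\
f_k\in\liploc(W),\ f_k\to u\text{ in }L^1_{\loc}(W)\right\},
\]
and in an arbitrary set $A\subset\Om$ it is
\begin{equation}\label{eq:outer}
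\Vert Du\Vert(A):=\inf\{\Vert Du\Vert(W):\ W\text{ open},\ A\subset W\subset\Om\}.
\end{equation}
A function outside $L^1_{\loc}(\Om)$ is assigned infinite variation in $\Om$.
The integrals in \eqref{eq:main} get their meaning from the following
foundational result of Miranda; see also \cite[Section 5]{ADM}.

\begin{theorem}[{\cite[Theorem 3.4]{M}}]
For every $u\in L^1_{\loc}(\Om)$, the set function $\Vert Du\Vert$ is a Borel
measure on $\Om$, with values in $[0,\infty]$.
\end{theorem}

By a diagonal argument, $\Vert Du\Vert(W)$ is lower semicontinuous in $u$ under
convergence in $L^1_{\loc}(W)$, and there are $f_k\in\liploc(W)$ with
$f_k\to u$ in $L^1_{\loc}(W)$ and $\int_W g_{f_k}\,d\mu\to\Vert Du\Vert(W)$.
We call such a sequence \emph{optimal} for $u$ in $W$. If $|u|\le M$, truncation
gives an optimal sequence with $|f_k|\le M$, and this converges in $L^1(W)$ when
$W$ is bounded. Adding optimal sequences shows that $\Vert Du\Vert(W)$ is
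subadditive in $u$.

We use the Poincar\'e inequality in the following form. If
$w\in L^1_{\loc}(\Om)$, $B=B(x,r)$, and $B(x,\lambda r)\Subset\Om$, then
\begin{equation}\label{eq:poincare}
\int_B\int_B|w(y)-w(z)|\,d\mu(y)\,d\mu(z)
\le 2C_P\,r\,\mu(B)\,\Vert Dw\Vert(B(x,\lambda r)).
\end{equation}
To obtain it, take $(f_k)$ optimal for $w$ in $B(x,\lambda r)$. For $s<r$, each
$f_k$ agrees on $B(x,\lambda s)$ with a Lipschitz function on $X$. Apply the
Poincar\'e and triangle inequalities on $B(x,s)$, and let first $k\to\infty$ and
then $s\to r$.

\medskip
\emph{From now on, completeness, the doubling condition, and the
$(1,1)$-Poincar\'e inequality are standing assumptions on $(X,d,\mu)$.}

\section{Concentration of the variation measure}\label{sec:conc}

In this section we show that the total variation of a function can be computed
without the points at which its nonzero set has density zero. The variation is
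not assumed to be finite.

\begin{proposition}\label{prop:conc}
Let $w\in L^\infty(\Om)$ and $A\subset\Om$. If the set $E:=\{w\ne0\}$ has density
zero at every point of $\Om\setminus A$, then
$\Vert Dw\Vert(\Om)=\Vert Dw\Vert(A)$.
\end{proposition}

\begin{proof}
Write $\nu:=\Vert Dw\Vert$. By \eqref{eq:outer}, it is enough to prove that
$\nu(\Om\setminus W)=0$ for every open $W$ with $A\subset W\subset\Om$ and
$\nu(W)<\infty$. Given such a $W$, let $U$ be the union of all open sets
$V\subset\Om$ with $\nu(V\setminus W)=0$. Then $W\subset U$. Countably many of
the sets $V$ cover $U$, so $\nu(U\setminus W)=0$ and $\nu(U)<\infty$.

Suppose that $K:=\Om\setminus U$ is nonempty. We will find a ball
$B\subset\Om$, centered in $K$, with $\nu(B\setminus U)=0$. Then
$\nu(B\setminus W)=0$ and hence $B\subset U$, which is a contradiction.

\medskip
\emph{Step 1: choice of the ball.}
By doubling, there is $\theta>0$ such that
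\[
\theta\mu(B(y,5r))\le\tfrac12\mu(B(y,r/\lambda))\qquad\text{for all }y\in X,\ r>0.
\]
Since $E$ has density zero at each point of $K$, the sets
\[
K_n:=\{x\in K:\ \mu(E\cap B(x,s))\le\theta\mu(B(x,s))\text{ for all }0<s<1/n\},
\qquad n\in\N,
\]
cover $K$. The set $K$ is relatively closed in $\Om$, hence locally compact.
Baire's theorem thus gives $n\in\N$, $z\in K$, and $R>0$ with
\[
K\cap B(z,2R)\subset\overline{K_n}.
\]
Decrease $R$ so that $R<1/n$ and $B(z,2R)\Subset\Om$, and put $B:=B(z,R)$.

\medskip
\emph{Step 2: $w$ is small near $K$.}
Let $\delta:=\dist(\cdot,K)$, and for $0<r<R/3$ let
\[
S_r:=\{y\in B:\ r<\delta(y)<2r\},\qquad U_r:=\{y\in U:\ \delta(y)<3r\}.
\]
Take $y\in S_r$. The open ball $B(y,2r)\subset B(z,2R)$ meets $K$, so it contains
a point $x\in K_n$. From $B(y,r/\lambda)\subset B(x,3r)\subset B(y,5r)$ we get
\[
\mu(E\cap B(y,r/\lambda))\le\theta\mu(B(x,3r))\le\tfrac12\mu(B(y,r/\lambda)).
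\]
Thus $w$ vanishes on at least half of $B(y,r/\lambda)$. Applying
\eqref{eq:poincare} to this ball, with the outer integral restricted to
$\{w=0\}$, we obtain
\[
\int_{B(y,r/\lambda)}|w|\,d\mu\le 4C_P\,r\,\nu(B(y,r)).
\]
Now let $y$ run through a maximal $r/\lambda$-separated subset of $S_r$. The balls
$B(y,r/\lambda)$ cover $S_r$. The balls $B(y,r)$ lie in $U_r$ and, by doubling,
have overlap bounded in terms of $C_d$ and $\lambda$. Hence, with $C$ independent
of $r$,
\begin{equation}\label{eq:strip}
\frac1r\int_{S_r}|w|\,d\mu\le C\nu(U_r)\to0\qquad\text{as }r\to0.
\end{equation}
The convergence holds because $\nu(U)<\infty$ and the sets $U_r$ decrease to the
empty set.

\medskip
\emph{Step 3: cutoff.}
Let $\eta_r:=\min\{1,(\delta/r-1)_+\}$, so that
$g_{\eta_r}\le r^{-1}\chi_{S_r}$ a.e.\ in $B$. Take an optimal sequence $(f_k)$
for $w$ in $B\cap U$ that converges in $L^1(B\cap U)$. Since $\eta_r=0$ on
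$\{\delta\le r\}$, the functions $\eta_rf_k$, extended by zero to $B\cap K$, are
locally Lipschitz in $B$. They tend to $\eta_rw$ in $L^1(B)$, so
\eqref{eq:calculus} gives
\[
\Vert D(\eta_rw)\Vert(B)
\le\liminf_{k\to\infty}\int_{B\cap U}\big(g_{f_k}+|f_k|g_{\eta_r}\big)\,d\mu
\le\nu(B\cap U)+\frac1r\int_{S_r}|w|\,d\mu.
\]
By Lebesgue's differentiation theorem, $\mu(E\cap K)=0$. Therefore
$\eta_rw\to\chi_Uw=w$ in $L^1(B)$ as $r\to0$. Lower semicontinuity and
\eqref{eq:strip} now yield $\nu(B)\le\nu(B\cap U)<\infty$, and so
$\nu(B\setminus U)=0$, as required.
\end{proof}

\section{Proof of the Leibniz rule}\label{sec:proof}

We now cut the factors into layers. For $h>0$ and $i\in\N$, let
\[
\varphi_i(t):=\sgn(t)\min\{h,(|t|-ih)_+\},\qquad t\in\R.
\]
The \emph{layers of height $h$} of a function $u$ are the functions
$u_i:=\varphi_i\circ u$. They satisfy $|u_i|\le h$ and
$\{u_i\ne0\}=\{|u|>ih\}$. The two estimates we need for them come straight from
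the definition of the total variation.

\begin{lemma}\label{lem:layers}
Let $u_i,v_j$ be the layers of height $h$ of $u,v\in L^1_{\loc}(\Om)$. For every
$A\subset\Om$ and all $i,j,N\in\N$,
\begin{equation}\label{eq:crude}
\Vert D(u_iv_j)\Vert(A)\le h\Vert Du_i\Vert(A)+h\Vert Dv_j\Vert(A)
\end{equation}
and
\begin{equation}\label{eq:sum}
\sum_{i=1}^N\Vert Du_i\Vert(A)\le\Vert Du\Vert(A).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:outer} we may take $A$ to be open. For \eqref{eq:crude}, choose
optimal sequences for $u_i$ and $v_j$ in $A$ that are bounded by $h$. Their
products tend to $u_iv_j$ in $L^1_{\loc}(A)$, and the product rule in
\eqref{eq:calculus} gives the estimate.

For \eqref{eq:sum}, let $(f_k)$ be optimal for $u$ in $A$. The function
$\varphi_i$ is $1$-Lipschitz and takes only the values $0,\pm h$ outside
$\{ih<|t|<(i+1)h\}$. Hence $\varphi_i\circ f_k\to u_i$ in $L^1_{\loc}(A)$, and
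\[
g_{\varphi_i\circ f_k}\le g_{f_k}\chi_{\{ih<|f_k|<(i+1)h\}}\qquad\text{a.e.\ in }A.
\]
For fixed $k$ the sets on the right are disjoint, so
\[
\sum_{i=1}^N\Vert Du_i\Vert(A)
\le\liminf_{k\to\infty}\sum_{i=1}^N\int_A g_{\varphi_i\circ f_k}\,d\mu
\le\lim_{k\to\infty}\int_A g_{f_k}\,d\mu=\Vert Du\Vert(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the right-hand side of \eqref{eq:main} by $I$. We may suppose that
$I<\infty$ and that $u,v$ are real-valued. Fix $n\in\N$, put $h:=1/n$ and
$N:=n^2$, and let $u_i,v_j$ be the layers of height $h$. Consider the Borel sets
\[
F_i:=\{x\in\Om:\ |u|^\vee(x)\ge ih\},\qquad
G_j:=\{x\in\Om:\ |v|^\vee(x)\ge jh\}.
\]
The set $\{u_iv_j\ne0\}=\{|u|>ih\}\cap\{|v|>jh\}$ has density zero at every point
of $\Om\setminus(F_i\cap G_j)$. By Proposition \ref{prop:conc} and
\eqref{eq:crude},
\[
\Vert D(u_iv_j)\Vert(\Om)=\Vert D(u_iv_j)\Vert(F_i\cap G_j)
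\le h\Vert Dv_j\Vert(F_i)+h\Vert Du_i\Vert(G_j).
\]
Let $w_n:=\sum_{i,j=1}^Nu_iv_j$. Summing over $i$ and $j$, and using
\eqref{eq:sum} for both $v$ and $u$, we get
\begin{equation}\label{eq:bound}
\Vert Dw_n\Vert(\Om)
\le\sum_{i=1}^Nh\Vert Dv\Vert(F_i)+\sum_{j=1}^Nh\Vert Du\Vert(G_j)\le I,
\end{equation}
since $\sum_ih\chi_{F_i}\le|u|^\vee$ and $\sum_jh\chi_{G_j}\le|v|^\vee$
everywhere in $\Om$.

It remains to let $n\to\infty$. We have
\[
\sum_{i=1}^Nu_i=\sgn(u)\min\{n,(|u|-1/n)_+\},
\]
and likewise for $v$. Thus $|w_n|\le|uv|$ and $w_n\to uv$ pointwise. If
$B=B(x,r)$ and $B(x,\lambda r)\Subset\Om$, then \eqref{eq:poincare},
\eqref{eq:bound}, and Fatou's lemma give
\[
\int_B\int_B|(uv)(y)-(uv)(z)|\,d\mu(y)\,d\mu(z)\le2C_P\,r\,\mu(B)\,I<\infty.
\]
The inner integral is then finite for some $z$, which means that $uv\in L^1(B)$.
Hence $uv\in L^1_{\loc}(\Om)$, and $w_n\to uv$ in $L^1_{\loc}(\Om)$ by dominated
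convergence. Lower semicontinuity and \eqref{eq:bound} give
$\Vert D(uv)\Vert(\Om)\le I$.
\end{proof}

\begin{remark}
As in \cite{L}, the theorem localizes. If $I<\infty$, then
$|u|^\vee\,d\Vert Dv\Vert+|v|^\vee\,d\Vert Du\Vert$ is a finite Borel measure on
$\Om$, hence outer regular. Applying \eqref{eq:main} to all open subsets of $\Om$
therefore gives the inequality of Borel measures
\[
d\Vert D(uv)\Vert\le|u|^\vee\,d\Vert Dv\Vert+|v|^\vee\,d\Vert Du\Vert.
\]
\end{remark}

\begin{remark}
A statement like Proposition \ref{prop:conc} is implicit in the Leibniz rule
itself. For $u=v=\chi_E$, inequality \eqref{eq:main} reads
\[
\Vert D\chi_E\Vert(\Om)\le2\Vert D\chi_E\Vert(\{x\in\Om:\ \chi_E^\vee(x)=1\}),
\]
which is the proposition for $w=\chi_E$, up to the factor $2$. In our argument
the constants $C_d$, $C_P$, and $\lambda$ appear only in the vanishing error
\eqref{eq:strip} and in the proof that $uv$ is locally integrable. This is why
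they are absent from the final inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio,
\emph{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{ADM} L. Ambrosio and S. Di Marino,
\emph{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn,
\emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BG} C. Brena and N. Gigli,
\emph{Calculus and fine properties of functions of bounded variation on RCD spaces},
arXiv:2204.04174.

\bibitem{EB} S. Eriksson-Bique,
\emph{A new Hausdorff content bound for limsup sets},
arXiv:2201.13412.

\bibitem{EG} L. C. Evans and R. F. Gariepy,
\emph{Measure theory and fine properties of functions},
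CRC Press, Boca Raton, 1992.

\bibitem{Haj} P. Haj\l asz,
\emph{Pointwise Hardy inequalities},
Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem{Hei} J. Heinonen,
\emph{Lectures on analysis on metric spaces},
Universitext, Springer, New York, 2001.

\bibitem{KKM} T. Kilpel\"ainen, J. Kinnunen, and O. Martio,
\emph{Sobolev spaces with zero boundary values on metric spaces},
Potential Anal. 12 (2000), 233--247.

\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\emph{A characterization of Newtonian functions with zero boundary values},
Calc. Var. Partial Differential Equations 43 (2012), 507--528.

\bibitem{KKST3} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\emph{Pointwise properties of functions of bounded variation in metric spaces},
Rev. Mat. Complut. 27 (2014), 41--67.

\bibitem{L} P. Lahti,
\emph{A sharp Leibniz rule for BV functions in metric spaces},
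arXiv:1811.07713 (2018).

\bibitem{L-Fed} P. Lahti,
\emph{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{L-LSC} P. Lahti,
\emph{Quasiopen sets, bounded variation and lower semicontinuity in metric spaces},
Potential Anal. 52 (2020), 321--337.

\bibitem{L-SP} P. Lahti,
\emph{Strict and pointwise convergence of BV functions in metric spaces},
J. Math. Anal. Appl. 455 (2017), 1005--1021.

\bibitem{LaSh} P. Lahti and N. Shanmugalingam,
\emph{Fine properties and a notion of quasicontinuity for BV functions on metric spaces},
J. Math. Pures Appl. 107 (2017), 150--182.

\bibitem{LaSh2} P. Lahti and N. Shanmugalingam,
\emph{Trace theorems for functions of bounded variation in metric spaces},
J. Funct. Anal. 274 (2018), 2754--2791.

\bibitem{M} M. Miranda, Jr.,
\emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. 82 (2003), 975--1004.

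\bibitem{Saks} S. Saks,
\emph{Theory of the integral}, 2nd ed.,
Monografie Matematyczne 7, Warsaw, 1937.

\bibitem{SZ} D. Swanson and W. P. Ziemer,
\emph{Sobolev functions whose inner trace at the boundary is zero},
Ark. Mat. 37 (1999), 373--380.

\bibitem{Vol} A. I. Vol'pert,
\emph{Spaces BV and quasilinear equations},
Mat. Sb. (N.S.) 73(115) (1967), 255--302.

\end{thebibliography}

\end{document}
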